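\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\fH}{\mathfrak H}\newcommand{\fA}{\mathfrak A}\newcommand{\fM}{\mathfrak M}
\newcommand{\fZ}{\mathfrak Z}\newcommand{\fK}{\mathfrak K}
\newcommand{\e}{{\rm e}}\newcommand{\ii}{{\rm i}}\newcommand{\rd}{{\rm d}}
\newcommand{\tr}{{\rm tr}}\newcommand{\Tr}{{\rm Tr}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Approach to equilibrium of arbitrary homogeneous states\\ in quasifree fermionic systems}
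\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using the asymptotic velocity of a translation invariant quasifree fermionic dynamics, we prove that every translation invariant state becomes quasifree at large times, conditionally on the center of its von Neumann algebra. No decay of correlations is assumed and no time average is taken. For finite range Hamiltonians on $\Z^d$, the only hypothesis is the absence of flat bands, and it cannot be dropped. It follows that all space-time invariant states are mixtures of quasifree states. We also show that every ergodic state of the free Fermi gas in $\R^d$ converges to a quasifree state, which removes the square integrability hypothesis from the 1972 theorem of Lanford and Robinson. On the lattice, under a nonresonance condition, we identify the limit, prove that the mean entropy increases strictly, and show that two ergodic reservoirs produce a right mover/left mover state.
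\end{abstract}

\section{Introduction}

An isolated quantum system evolves reversibly, and yet its local observables are expected to settle down at large times. For an infinitely extended system, described by a $C^\ast$-algebra with commuting actions of space and time translations, this expectation leads to two precise questions. Which states are invariant under both actions? And does a translation invariant initial state converge to one of them? An answer to the first question is assumed, as an ergodicity hypothesis, in the derivation of the Euler equations from quantum dynamics \cite{NY}. Structural aspects of the second are studied in \cite{JPT,JPS2}.

Quasifree fermionic dynamics is the basic test case. Here, a state is expected to lose its truncated correlations of order higher than two and to approach the quasifree state with the same occupation numbers, now often called a generalized Gibbs ensemble. Lanford and Robinson \cite{LR} proved this for the free Fermi gas and for translation invariant states with square integrable truncated correlation functions. Related results under mixing conditions were obtained in \cite{HKK,SS}. More recent work gives rates of convergence, and partly dispenses with translation invariance, for states whose correlations decay exponentially \cite{G16,G19} or as a sufficiently high power \cite{MS}. A physical argument based on the cluster property is given in \cite{SC}.

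All rigorous results known to us rest on a quantitative hypothesis on the correlations. Such a hypothesis is hard to verify for interacting or critical initial states. It also leaves the first question unanswered, because nothing is known in advance about the correlations of an invariant state. Nor is it evident that it can be removed. The classical ideal gas has space-time invariant states which are not mixtures of Poisson states \cite{Ka}, and the classification in that case needs a regularity assumption such as finite entropy density \cite{ES}.

In the present paper, we answer both questions for quasifree fermionic dynamics without any hypothesis on the decay of correlations. We work in any dimension, with any number of bands, and without gauge invariance. If the asymptotic velocity has no eigenvalue, the components of every translation invariant state in its central decomposition become quasifree (Theorem \ref{thm:main}). For finite range Hamiltonians, the condition on the velocity means that there is no flat band, and it is sharp (Corollary \ref{cor:flat}). The large time behavior is thereby reduced to that of the 2-point function, which we determine under a nonresonance condition (Theorem \ref{thm:conv}). This condition holds automatically for the free Fermi gas in $\R^d$ (Corollary \ref{cor:gas}). Our results give no rate of convergence, and they concern only translation invariant or periodic states and products of two such states.

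To check that every mode spreads, we use a construction of Aschbacher \cite{As}: the 1-particle modes are sorted by asymptotic projections, and these are identified with spectral projections of the asymptotic velocity. In \cite{As}, this is done for two half-lines in order to compute the heat flux between quasifree reservoirs. We apply it to arbitrarily small sets of velocities. If the velocity has no eigenvalue, such a set carries only a small part of any given mode. The spreading is the only dynamical input to Theorem \ref{thm:main}.

The new step turns this input into Wick's rule. By translation invariance, we move one field operator of an evolved monomial to the origin. The other factors combine into an odd operator which, thanks to the anticommutation relations, stays bounded in time. We then show that only the part of this operator which is linear in the fields survives in the weak limit. Proving Gaussianity through an approximate integration by parts formula is the idea of Stein's method \cite{St}.

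The sections are arranged in the following way.

{\it Section \ref{sec:sys} (Homogeneous fermionic systems)}\, We fix the observables, the dynamics, the states, and the central decomposition.

{\it Section \ref{sec:vel} (Asymptotic velocity)}\, We extend the asymptotic projections of \cite{As} to our setting and deduce that every mode spreads.

{\it Section \ref{sec:qf} (Asymptotic quasifreeness)}\, We prove the main theorem and the flat band criterion.

{\it Section \ref{sec:eq} (Approach to equilibrium)}\, We identify the limit and treat the XY model and the free Fermi gas.

{\it Section \ref{sec:RL} (Right mover/left mover states)}\, We join two ergodic reservoirs and determine the limiting state along rays in space-time.

{\it Section \ref{sec:ent} (Entropy increase)}\, We show that the mean entropy of the limit is strictly larger than that of the initial state, unless the two states coincide.

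{\it Appendix \ref{app:odd} (Sums of odd operators)}\, We prove the norm estimate used throughout.

{\it Appendix \ref{app:flat} (Flat bands)}\, We construct the counterexample needed in Section \ref{sec:qf}.

\section{Homogeneous fermionic systems}\label{sec:sys}

In this section, we set up the selfdual formalism of \cite{Ar}. We use a basis in which the conjugation is the complex conjugation. Scalar products are antilinear in the first argument, and all limits of states are weak-$\ast$ limits.

\begin{definition}[Observables]
Let $d,n\ge1$.

(a) Let $\fH:=\ell^2(\Z^d;\C^{2n})$, with Kronecker basis $\{e_{x,i}\}$ and complex conjugation $\Gamma$. The algebra $\fA$ is the unital $C^\ast$-algebra generated by elements $B(F)$, linear in $F\in\fH$, such that
\[
B(F)^\ast=B(\Gamma F),\qquad \{B(F)^\ast,B(G)\}=(F,G)1 .
\]
It describes $n$ fermionic modes per site, and $\|B(F)\|\le\|F\|$. We set $B_{x,i}:=B(e_{x,i})$.

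(b) For finite $\Lambda\subseteq\Z^d$, the algebra $\fA_\Lambda$ is generated by the $B_{x,i}$ with $x\in\Lambda$. Its elements are called local. The words even and odd refer to the automorphism $B(F)\mapsto-B(F)$.

(c) The translations are given by $(\Theta^xF)(y):=F(y-x)$ and $\theta_x(B(F)):=B(\Theta^xF)$.
\end{definition}

The anticommutation relations imply
\begin{equation}\label{leib}
B_{x,i}\prod_{l=1}^rB(G_l)-(-1)^r\Big(\prod_{l=1}^rB(G_l)\Big)B_{x,i}
=\sum_{j=1}^r(-1)^{j-1}G_j(x,i)\prod_{l\ne j}B(G_l).
\end{equation}
We write $\hat F(k):=\sum_x\e^{\ii k\cdot x}F(x)$ for $k\in\T^d:=(\R/2\pi\Z)^d$, and $\rd k$ for the normalized Haar measure. A bounded operator $H$ commuting with the translations acts on $\hat F$ by a matrix-valued symbol $\hat H(k)$.

\begin{definition}[Dynamics]
A Hamiltonian is a bounded selfadjoint operator $H$ on $\fH$ which commutes with the translations and satisfies $\Gamma H\Gamma=-H$. It generates the dynamics $\tau^t(B(F)):=B(\e^{\ii tH}F)$.
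\end{definition}

Note that $\e^{\ii tH}$ commutes with $\Gamma$.

\begin{definition}[States]
Let $\omega$ be a state on $\fA$.

(a) Its 2-point operator $T_\omega$ is defined by $\omega(B(F)^\ast B(G))=(F,T_\omega G)$. It satisfies $0\le T_\omega\le1$ and $\Gamma T_\omega\Gamma=1-T_\omega$.

(b) The state is quasifree if it vanishes on odd elements and obeys Wick's rule
\begin{equation}\label{wick}
\omega\Big(\prod_{l=1}^{2m}B(G_l)\Big)=\sum_{j=2}^{2m}(-1)^j\,\omega(B(G_1)B(G_j))\,\omega\Big(\prod_{l\ne1,j}B(G_l)\Big).
\end{equation}
Every operator $T$ with the properties in (a) is the 2-point operator of a unique quasifree state $\omega_T$ \cite{Ar}.

(c) The state is homogeneous if it is invariant under all $\theta_x$, periodic if it is invariant under a sublattice of finite index, and stationary if it is invariant under all $\tau^t$. A homogeneous state is ergodic if the only translation invariant vectors in its GNS representation are the multiples of the cyclic vector.
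\end{definition}

\begin{remark}\label{rem:even}
Homogeneous and periodic states are even. Indeed, by Lemma \ref{lem:odd}, the average of $N$ distinct translates of a local odd element has norm $O(N^{-1/2})$. Moreover, every homogeneous state is the barycenter of a probability measure on the ergodic states (see \cite[Section 4.3 and Example 5.2.21]{BR}).
\end{remark}

For the following, let $\omega$ be homogeneous. We identify $\fA$ with its image in the GNS representation and denote its weak closure by $\fM$. The state, the translations, and the grading extend normally to $\fM$.

\begin{definition}[Central decomposition]
Let $\fZ$ be the even part of the center of $\fM$. By the theory of orthogonal measures \cite[Theorem 4.1.25]{BR}, there are a probability measure $\mu$ on the states of $\fA$ and an identification $\fZ=L^\infty(\mu)$ such that
\[
\omega(zA)=\int z(\eta)\,\eta(A)\,\rd\mu(\eta)\qquad(z\in\fZ,\ A\in\fA).
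\]
We set $\|z\|_2^2:=\omega(z^\ast z)$. We define $\E:\fM\to\fZ$ by requiring $\omega(z\,\E(A))=\omega(zA)$ for all $z\in\fZ$.
\end{definition}

The map $\E$ exists by the Radon--Nikodym theorem. It is positive, unital, $\fZ$-linear, and of norm one. It commutes with the translations and vanishes on odd elements. For $A\in\fA$, we have $\E(A)(\eta)=\eta(A)$. If $\omega$ is a factor state, for example a pure state or an extremal KMS state of an interacting system, then $\fZ=\C1$ and $\mu$ is the point mass at $\omega$.

\section{Asymptotic velocity}\label{sec:vel}

In this section, we carry the relation between asymptotic projections and asymptotic velocity found in \cite{As} over to several bands and dimensions.

Suppose that $\hat H$ is real analytic on an open set of full measure. On each component of this set, the number of distinct eigenvalues of $\hat H(k)$ is maximal outside a proper analytic subset. Hence, there is an open set $O\subseteq\T^d$ of full measure such that, on each component of $O$,
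\[
\hat H(k)=\sum_a\varepsilon_a(k)\Pi_a(k),
\]
with real analytic eigenvalues $\varepsilon_1<\varepsilon_2<\cdots$ and real analytic eigenprojections $\Pi_a$. Let $\mathcal D$ be the dense subspace of all $F\in\fH$ for which $\hat F$ is smooth with compact support in $O$. Let $Q=(Q_1,\dots,Q_d)$ be the position operator.

\begin{definition}[Asymptotic velocity]
The asymptotic velocity $V=(V_1,\dots,V_d)$ is the family of commuting selfadjoint multiplication operators with symbol $\sum_a\nabla\varepsilon_a(k)\Pi_a(k)$.
\end{definition}

\begin{assumption}[Hamiltonian]\label{ass}
Let $H$ be a Hamiltonian.

(a) $\hat H$ is real analytic on an open set of full measure.

(b) $V$ has no eigenvalue, i.e., $1_{\{v\}}(V)=0$ for all $v\in\R^d$.
\end{assumption}

\begin{proposition}[Asymptotic projections]\label{prop:V}
Let $H$ satisfy Assumption \ref{ass} (a).

(a) If $M\subseteq\R^d$ is a Borel set with $1_{\partial M}(V)=0$, then, in the strong topology,
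\[
\lim_{t\to\infty}\e^{-\ii tH}1_M(Q/t)\,\e^{\ii tH}=1_M(V).
\]

(b) If Assumption \ref{ass} (b) also holds, then, for all $F\in\fH$,
\begin{equation}\label{spread}
\lim_{t\to\infty}\|\e^{\ii tH}F\|_{\ell^\infty}=0 .
\end{equation}

(c) If $\hat H$ is real analytic on all of $\T^d$, for example if $H$ has finite range, then Assumption \ref{ass} (b) holds if and only if $H$ has no eigenvalue.
\end{proposition}

\begin{proof}
(a) In momentum space, $Q_j=-\ii\partial_j$. For $F\in\mathcal D$, differentiating $\sum_a\e^{\ii t\varepsilon_a}\Pi_a\hat F$ gives
\[
t^{-1}\e^{-\ii tH}Q_j\e^{\ii tH}F=V_jF+O(t^{-1}).
\]
Since $\mathcal D$ is a core for $V_j$, we have convergence in the strong resolvent sense. Hence, bounded continuous functions of these operators converge strongly \cite[Section 9.3]{We}. Taking products and uniform limits, we get $\e^{-\ii tH}f(Q/t)\e^{\ii tH}\to f(V)$ strongly for all continuous $f$ on $\R^d$ vanishing at infinity.

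In particular, for any $F\in\fH$, the spectral measure $m_t$ of $Q/t$ in $\e^{\ii tH}F$ converges vaguely to the spectral measure $m$ of $V$ in $F$. As the total masses agree, it converges weakly. Since $m(\partial M)=0$, we have $\int|1_M-f|^2\rd m_t\to\int|1_M-f|^2\rd m$. The limit can be made arbitrarily small by the choice of $f$, and the claim follows.

(b) Suppose that $|(\e^{\ii t_rH}F)(x_r)|\ge c>0$ with $t_r\to\infty$. Along a subsequence, $x_r/t_r$ converges to some $v\in\R^d$ or tends to infinity. Let $M$ be a small ball around $v$ in the first case and the complement of a large ball in the second. We can arrange that $1_{\partial M}(V)=0$ and $\|1_M(V)F\|<c$. But $\|1_M(Q/t_r)\e^{\ii t_rH}F\|\ge c$ for large $r$, which contradicts (a).

(c) If $H$ has an eigenvalue, some $\varepsilon_a$ is constant on a set of positive measure, and thus on a component of $O$. Then $0$ is an eigenvalue of $V$.

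Conversely, if $v$ is an eigenvalue of $V$, then $\varepsilon_a(k)=v\cdot k+\lambda$ on some open set. The analytic function $\det(\hat H(k)-v\cdot k-\lambda)$ then vanishes on all of $\R^d$. As $\hat H$ is bounded, $v=0$. So $\lambda$ is an eigenvalue of every $\hat H(k)$, and therefore of $H$.
\end{proof}

\section{Asymptotic quasifreeness}\label{sec:qf}

In this section, we show that \eqref{spread} forces Wick's rule at large times. We first give a criterion for odd operators to vanish in the weak limit.

\begin{lemma}[Weak limits]\label{lem:weak}
Let $\omega$ be homogeneous, and let $(X_t)_{t\ge0}$ be a bounded family of odd elements of $\fM$. Suppose that, for all $b,b'\in\{B_{x,i}\}$,
\[
\E(\{b,X_t\})=0,\qquad\lim_{t\to\infty}\|[b',\{b,X_t\}]\|=0 .
\]
Then $X_t\to0$ in the weak operator topology.
\end{lemma}

\begin{proof}
By weak compactness, it suffices to show that every weak cluster point $X$ at $t=\infty$ vanishes. Such an $X$ is an odd element of $\fM$. The element $\{b,X\}$ is even and commutes with all generators, so it belongs to $\fZ$. Moreover, $\omega(z\{b,X\})=0$ for all $z\in\fZ$, because this holds for each $X_t$. Taking $z=\{b,X\}^\ast$ gives $\{b,X\}=0$.

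Thus $X$ anticommutes with all odd polynomials in the generators. These are weakly dense in the odd part of $\fM$, which contains $X^\ast$. Hence $X^\ast X+XX^\ast=0$, i.e., $X=0$.
\end{proof}

The following theorem is the main result of the paper.

\begin{thm}[Asymptotic quasifreeness]\label{thm:main}
Let $H$ satisfy Assumption \ref{ass}, and let $\omega$ be any homogeneous state.

(a) For all $A\in\fA$,
\[
\lim_{t\to\infty}\int\big|\eta(\tau^t(A))-\omega_{T_\eta}(\tau^t(A))\big|^2\,\rd\mu(\eta)=0 .
\]

(b) If $\omega$ is a factor state, then $\omega\circ\tau^t-\omega_{T_\omega}\circ\tau^t\to0$.

(c) If $\omega$ is stationary, then $\mu$-almost every $\eta$ is quasifree. In particular, $\omega$ is a mixture of quasifree states.
\end{thm}

\begin{remark}\label{rem:gen}
The proof of (a) and (b) uses only that $\e^{\ii tH}$ is unitary, commutes with $\Gamma$ and the translations, and satisfies \eqref{spread}. It therefore applies to any family of operators with these properties, such as the propagator of a spreading time-dependent or discrete time dynamics. It also applies to periodic states, after enlarging the unit cell.
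\end{remark}

\begin{proof}
Fix $m\ge1$ and Kronecker basis vectors $F_1,\dots,F_{2m}$, and set $G_j:=\e^{\ii tH}F_j$. The $G_j$ are real unit vectors, so the $B(G_j)$ are selfadjoint contractions. Suppressing some of the dependence on $t$, we define
\[
A:=\prod_{l=2}^{2m}B(G_l),\qquad A_j:=\prod_{l\ne1,j}B(G_l),\qquad
Y:=A-\sum_{j=2}^{2m}(-1)^j\,\E(A_j)B(G_j).
\]
The defect in Wick's rule is
\begin{equation}\label{defect}
z_t:=\E(B(G_1)Y)=\E(B(G_1)A)-\sum_{j=2}^{2m}(-1)^j\,\E(B(G_1)B(G_j))\,\E(A_j).
\end{equation}
We have $\|z_t\|\le\|Y\|\le2m$. We claim that
\begin{equation}\label{claim}
\lim_{t\to\infty}\|z_t\|_2=0 .
\end{equation}

{\it Step 1: moving one field to the origin.}\, Set $Z:=z_t^\ast Y$, so that $\|z_t\|_2^2=\omega(B(G_1)Z)$. We insert the norm convergent series $B(G_1)=\sum_{x,i}G_1(x,i)B_{x,i}$. By homogeneity, $\omega(B_{x,i}Z)=\omega(B_{0,i}\,\theta_{-x}(Z))$. Hence,
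\begin{equation}\label{move}
\|z_t\|_2^2=\sum_{i=1}^{2n}\omega(B_{0,i}X_{t,i}),\qquad
X_{t,i}:=\sum_{x\in\Z^d}G_1(x,i)\,\theta_{-x}(Z),
\end{equation}
where the convergence of the last series is shown next.

{\it Step 2: boundedness.}\, The operator $\theta_{-x}(Z)$ and its adjoint are linear combinations, with coefficients in $\fZ$, of odd monomials in the elements $B(\e^{\ii tH}\Theta^{-x}F_j)$. Let $\Delta$ be the finite set of differences of the sites carrying the $F_j$. If $x-y\notin\Delta$, then $\Theta^{-x}F_j$ and $\Theta^{-y}F_l$ are orthogonal for all $j,l$, and so are their images under $\e^{\ii tH}$. Therefore,
\[
\{\theta_{-y}(Z)^\ast,\theta_{-x}(Z)\}=0\qquad(x-y\notin\Delta).
\]
The set $\Delta$ does not depend on $t$, and $\|Z\|\le4m^2$. By Lemma \ref{lem:odd}, the series for $X_{t,i}$ converges in norm and $\|X_{t,i}\|\le4m^2\sqrt{2|\Delta|}$ for all $t$. Clearly, $X_{t,i}$ is odd.

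{\it Step 3: anticommutators.}\, By \eqref{leib} and the definition of $Y$,
\[
\{B_{y,l},Y\}=\sum_{j=2}^{2m}(-1)^jG_j(y,l)\,(A_j-\E(A_j)).
\]
It follows that
\begin{equation}\label{anti}
\{B_{y,l},X_{t,i}\}=\sum_x\sum_{j=2}^{2m}(-1)^jG_1(x,i)\,G_j(x+y,l)\;\theta_{-x}\big(z_t^\ast(A_j-\E(A_j))\big).
\end{equation}
This series converges absolutely by the Cauchy--Schwarz inequality, and $\E$ annihilates each of its terms.

Since $A_j$ is an even monomial, \eqref{leib} also gives
\[
\|[B_{y',l'},\theta_{-x}(A_j)]\|\le\sum_{r=2}^{2m}|G_r(x+y',l')|.
\]
The other factors in \eqref{anti} are central. Hence,
\begin{align*}
\|[B_{y',l'},\{B_{y,l},X_{t,i}\}]\|
&\le2m\sum_{j,r}\sum_x|G_1(x,i)|\,|G_j(x+y,l)|\,|G_r(x+y',l')|\\
&\le(2m)^3\,\|G_1\|_{\ell^\infty},
\end{align*}
which tends to zero by \eqref{spread}. Lemma \ref{lem:weak} shows that $X_{t,i}\to0$ weakly, and \eqref{move} yields \eqref{claim}.

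(a) Since $\E$ vanishes on odd elements, almost every $\eta$ is even. So the claim holds for odd monomials. For even monomials in the $B_{x,i}$, we use induction on the degree, the case of degree zero being trivial. By \eqref{defect} and by \eqref{wick} for $\omega_{T_\eta}$,
\[
(\eta-\omega_{T_\eta})(B(G_1)A)=z_t(\eta)+\sum_{j=2}^{2m}(-1)^j\,\eta(B(G_1)B(G_j))\,(\eta-\omega_{T_\eta})(A_j).
\]
The right hand side tends to zero in $L^2(\mu)$ by \eqref{claim} and the induction hypothesis. The monomials span a dense subspace of $\fA$, and the functionals involved have norm at most $2$. This proves (a).

(b) This is the case in which $\mu$ is a point mass.

(c) If $\omega$ is stationary, $\tau^t$ extends to $\fM$, preserves $\fZ$, and commutes with $\E$. Hence $z_t=\tau^t(z_0)$ and $\|z_t\|_2=\|z_0\|_2$. By \eqref{claim}, $z_0=0$. There are only countably many choices of $m$ and $F_1,\dots,F_{2m}$. So almost every $\eta$ satisfies \eqref{wick} for all basis vectors, and then for all vectors by multilinearity and continuity.
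\end{proof}

\begin{remark}
For an arbitrary state, homogeneous or not, consider its averages over large boxes in space-time. All their limit points are homogeneous and stationary. By (c), they are mixtures of quasifree states.
\end{remark}

\begin{corollary}[Flat band criterion]\label{cor:flat}
Let $\hat H$ be real analytic on $\T^d$. The following statements are equivalent.

(a) $H$ has no eigenvalue.

(b) Every periodic factor state $\omega$ satisfies $\omega\circ\tau^t-\omega_{T_\omega}\circ\tau^t\to0$.

(c) Every stationary periodic factor state is quasifree.
\end{corollary}

\begin{proof}
Proposition \ref{prop:V}, Theorem \ref{thm:main} (b), and Remark \ref{rem:gen} show that (a) implies (b). If $\omega$ is stationary, so is $\omega_{T_\omega}$, and thus (b) implies (c). By Lemma \ref{lem:flat}, (c) implies (a).
\end{proof}

\section{Approach to equilibrium}\label{sec:eq}

In this section, we determine the large time limit of the 2-point operators $T_\eta$ and, with it, the limit of the state.

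For homogeneous $\omega$, the translations act on the separable space $L^2(\mu)$ by unitaries $u_x$. By the spectral theorem, we can write
\[
L^2(\mu)=\int^\oplus_{\T^d}\mathcal K_q\,\rd\nu(q),
\]
where $u_x$ acts on $\mathcal K_q$ as multiplication by $\e^{\ii q\cdot x}$. If $\omega$ is ergodic, the fiber at $q=0$ consists of the constant functions.

\begin{definition}[Resonances]\label{def:res}
Let $H$ satisfy Assumption \ref{ass} (a).

(a) A pair $(q,\lambda)\in\T^d\times\R$ is a resonance if $\varepsilon_b(k)-\varepsilon_a(k-q)=\lambda$ on a set of positive measure, for some $a$ and $b$. The pair $(0,0)$ is always a resonance.

(b) A homogeneous state is nonresonant for $H$ if there is no resonance $(0,\lambda)$ with $\lambda\ne0$, and if $\nu$-almost no $q\neq0$ occurs in a resonance.

(c) If $T$ is bounded and commutes with the translations, $T^\infty$ denotes the operator with symbol $\sum_a\Pi_a(k)\hat T(k)\Pi_a(k)$.
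\end{definition}

The second condition in (b) is void for factor states. If $(0,0)$ is the only resonance, every homogeneous state is nonresonant.

\begin{thm}[Approach to equilibrium]\label{thm:conv}
Let $H$ satisfy Assumption \ref{ass}.

(a) If $\omega$ is ergodic and nonresonant for $H$, and $T:=T_\omega$, then
\[
\lim_{t\to\infty}\omega\circ\tau^t=\omega_{T^\infty}.
\]

(b) Suppose that $(0,0)$ is the only resonance. Then every homogeneous state $\omega$, with ergodic decomposition $\omega=\int\sigma\,\rd\varrho(\sigma)$, satisfies
\[
\lim_{t\to\infty}\omega\circ\tau^t=\int\omega_{T_\sigma^\infty}\,\rd\varrho(\sigma).
\]
The homogeneous stationary states are exactly the mixtures of quasifree states whose 2-point operators commute with $H$ and with the translations.
\end{thm}

\begin{proof}
(a) We first show that, for all $F,G\in\fH$,
\begin{equation}\label{twopt}
\lim_{t\to\infty}\big\|\E\big(\tau^t(B(F)^\ast B(G))\big)-(F,T^\infty G)1\big\|_2=0 .
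\end{equation}
By density, we may assume that $F,G\in\mathcal D$. Then $\e^{\ii tH}F$ and $\e^{\ii tH}G$ are summable.

Define the matrices $K(y)$, with entries in $L^2(\mu)$, by $K(y)_{ij}:=\E(B_{0,i}B_{y,j})$. As $K(y)_{ij}(\eta)=(e_{0,i},T_\eta e_{y,j})$, we have
\[
\sum_{y,j}\|K(y)_{ij}\|_2^2=\int\|T_\eta e_{0,i}\|^2\,\rd\mu(\eta)\le1 .
\]
Let $\hat K(q,k):=\sum_y\e^{-\ii k\cdot y}K(y)(q)$, where $K(y)(q)$ is the component in $\mathcal K_q$. The preceding bound shows that $\hat K$ is square integrable with respect to $\rd\nu(q)\,\rd k$.

Moreover, $\E(B_{x,i}B_{x+y,j})=u_xK(y)_{ij}$. Expanding both fields in the Kronecker basis and passing to momentum space, we find that the component of $\E(\tau^t(B(F)^\ast B(G)))$ in $\mathcal K_q$ is
\begin{equation}\label{osc}
\sum_{a,b}\int\e^{\ii t(\varepsilon_b(k)-\varepsilon_a(k-q))}\,\hat F(k-q)^\ast\,\Pi_a(k-q)\,\hat K(q,k)\,\Pi_b(k)\,\hat G(k)\,\rd k .
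\end{equation}
Uniformly in $t$, its norm is bounded by a constant times $\|\hat K(q,\cdot)\|_{L^2}$, and this bound belongs to $L^2(\nu)$.

Suppose that $q$ occurs in no resonance. Then each phase in \eqref{osc} is analytic and nonconstant on each component of $O\cap(O+q)$. Its gradient is therefore nonzero almost everywhere, and it maps absolutely continuous measures to absolutely continuous measures. By the Riemann--Lebesgue lemma, \eqref{osc} tends to zero.

For $q=0$, the same argument removes the terms with $a\ne b$. By ergodicity, the component of $K(y)_{ij}$ at $q=0$ is the constant $\omega(B_{0,i}B_{y,j})$, so that $\hat K(0,k)=\hat T(k)$. The terms with $a=b$ thus add up to $(F,T^\infty G)$. Dominated convergence in $q$ proves \eqref{twopt}.

Applying $\omega$, we see that $T^\infty$ is the weak limit of the 2-point operators $\e^{-\ii tH}T\e^{\ii tH}$, so $\omega_{T^\infty}$ is defined. For an even monomial $A$, Wick's rule expresses $\omega_{T_\eta}(\tau^t(A))$ as a fixed polynomial in uniformly bounded functions of the kind appearing in \eqref{twopt}. Hence, it converges in $L^2(\mu)$ to the constant $\omega_{T^\infty}(A)$. Theorem \ref{thm:main} (a) and integration over $\mu$ complete the proof.

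(b) The first claim follows from (a), Remark \ref{rem:even}, and dominated convergence. A stationary state equals its limit, and $T_\sigma^\infty$ commutes with $H$ and with the translations. Conversely, a mixture of the stated form is homogeneous and stationary.
\end{proof}

We illustrate the theorem with two standard lattice models. Both have finite range.

\begin{example}[XY model]
Let $d=n=1$, and let the bands be $\pm\varepsilon$, where
\[
\varepsilon(k)^2=(h+\cos k)^2+\gamma^2\sin^2k .
\]
Assume that $h\gamma\ne0$ and $h^2+\gamma^2\ne1$. There is no flat band, and we check that $(0,0)$ is the only resonance.

A resonance $(q,0)$ gives $\varepsilon(k)^2=\varepsilon(k-q)^2$. The first Fourier coefficient of $\varepsilon^2$ is $h\neq0$, so $q=0$. A resonance with $\lambda\ne0$ shows, after squaring, that $\varepsilon$ agrees with a real trigonometric polynomial on an interval. Then $\varepsilon^2=(a+b\cos k)^2$ for some real $a,b$, and comparing coefficients gives $\gamma^2(1-\gamma^2-h^2)=0$. This was excluded. Hence, Theorem \ref{thm:conv} (b) applies to all homogeneous states.
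\end{example}

\begin{example}[Lattice Fermi gas]
Let $n=1$, and let the bands be $\pm(h+\sum_j\cos k_j)$. The only resonances other than $(0,0)$ are $(q_\ast,\pm2h)$ with $q_\ast=(\pi,\dots,\pi)$. Theorem \ref{thm:conv} (a) therefore applies to every ergodic state for which $q_\ast$ is not an eigenvalue of the translations in the GNS representation. This includes all weakly mixing states and all homogeneous factor states. The remaining states are still covered by Theorem \ref{thm:main}.
\end{example}

Finally, we turn to the setting of \cite{LR}. A state on the CAR algebra over $L^2(\R^d)$ is called ergodic if it is $\R^d$-invariant and the invariant vectors in its GNS representation are the multiples of the cyclic vector.

\begin{corollary}[Free Fermi gas]\label{cor:gas}
Under the dynamics generated by the Laplacian, every ergodic state $\omega$ on the CAR algebra over $L^2(\R^d)$ converges, as $t\to\infty$, to the gauge-invariant quasifree state with the same expectation values of $a^\ast(f)a(g)$.
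\end{corollary}

\begin{proof}
The GNS space is separable, so the translations have only countably many eigenvalues. A vector invariant under $\delta\Z^d$ is a sum of eigenvectors with eigenvalues in $(2\pi/\delta)\Z^d$. Hence, there are arbitrarily small $\delta>0$ for which $\omega$ is ergodic with respect to $\delta\Z^d$. Fix such a $\delta$.

The functions whose Fourier transform is supported in $[-\pi/\delta,\pi/\delta]^d$ have an orthonormal basis formed by the $\delta\Z^d$-translates of one real function. They generate a subalgebra which is invariant under the dynamics. This subalgebra is a lattice system with $n=1$ and bands $\pm|k|^2/\delta^2$ on $(-\pi,\pi)^d$, and the restriction of $\omega$ to it is ergodic.

Assumption \ref{ass} holds for these bands. Moreover, $|k|^2+|k-p|^2$ is not constant on any open set, and $|k|^2-|k-p|^2$ is constant on an open set only if $p=0$. So $(0,0)$ is the only resonance, and Theorem \ref{thm:conv} (a) applies. The passage from $T$ to $T^\infty$ keeps the expectation values of $a^\ast(f)a(g)$ and sets those of $a(f)a(g)$ to zero. As $\delta\to0$, the subalgebras exhaust a dense subalgebra.
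\end{proof}

\section{Right mover/left mover states}\label{sec:RL}

In this section, we show that the right mover/left mover structure of \cite{AP,As} does not depend on the reservoirs being quasifree or thermal.

Let $Q_L$ and $Q_R$ be the projections of $\fH$ onto the half-spaces $x_1<0$ and $x_1\ge0$. Given homogeneous states $\omega_L$ and $\omega_R$, there is a unique state $\omega_0$ such that
\[
\omega_0(A_LA_R)=\omega_L(A_L)\,\omega_R(A_R)
\]
for all $A_L$ and $A_R$ in the algebras generated by $Q_L\fH$ and $Q_R\fH$. This is the product of two even states, see \cite{AM}.

\begin{thm}[Two reservoirs]
Let $H$ satisfy Assumption \ref{ass}, and let $\omega_L,\omega_R$ be ergodic and nonresonant for $H$. Let $v\in\R$ be such that $-v$ is not an eigenvalue of $V_1$. Set $x_t:=(\lfloor vt\rfloor,0,\dots,0)$, $P_L:=1_{(-\infty,-v)}(V_1)$, and $P_R:=1-P_L$. Then
\[
\lim_{t\to\infty}\omega_0\circ\tau^t\circ\theta_{x_t}=\omega_T,\qquad
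T:=T_{\omega_L}^\infty P_L+T_{\omega_R}^\infty P_R .
\]
\end{thm}

\begin{proof}
Set $U_t:=\Theta^{x_t}\e^{\ii tH}$ and $\alpha_t:=\tau^t\circ\theta_{x_t}$. We have $\Theta^{-x_t}Q_R\Theta^{x_t}=1_{[-v,\infty)}(Q_1/t)$. By Proposition \ref{prop:V} (a), $U_t^\ast Q_\kappa U_t\to P_\kappa$ strongly for $\kappa\in\{L,R\}$. In particular, $P_\kappa$ commutes with $\Gamma$, and $\|(1-Q_\kappa)U_tF\|\to0$ for $F\in P_\kappa\fH$.

Let $A_\kappa$ be a monomial in the $B(F)$ with $F\in P_\kappa\fH$. Up to an error tending to zero in norm, $\alpha_t(A_\kappa)$ lies in the algebra generated by $Q_\kappa\fH$. Using homogeneity and Theorem \ref{thm:conv} (a), we get
\[
\omega_0(\alpha_t(A_LA_R))=\omega_L(\tau^t(A_L))\,\omega_R(\tau^t(A_R))+o(1)
\longrightarrow\omega_{T_{\omega_L}^\infty}(A_L)\,\omega_{T_{\omega_R}^\infty}(A_R).
\]
The symbol of $P_\kappa$ is a sum of projections $\Pi_a$, so it commutes with those of $T_{\omega_L}^\infty$ and $T_{\omega_R}^\infty$. Hence, $T$ is a 2-point operator which is block diagonal with respect to $P_L$ and $P_R$, and the limit equals $\omega_T(A_LA_R)$. The products $A_LA_R$ span a dense subspace of $\fA$.
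\end{proof}

For $d=n=1$, $v=0$, and thermal reservoirs, $T$ is the right mover/left mover 2-point operator of \cite{As}.

\section{Entropy increase}\label{sec:ent}

In this section, we compare the entropies of the initial and the final state. The mean entropy of a homogeneous state is $s(\omega):=\lim_\Lambda|\Lambda|^{-1}S(\omega|_{\fA_\Lambda})$, where $S$ is the von Neumann entropy and the limit is taken along cubes \cite{AM}.

Quasifree states maximize $s$ for a given 2-point function \cite{LR}. Uniqueness of the maximizer has been obtained under regularity and nondegeneracy assumptions on the symbol \cite{JPS1}. We need it for arbitrary symbols. The following proof adapts the transportation inequality of Marton \cite{Ma}, in its quantum form \cite{DMTL}, to fermionic normal modes.

\begin{proposition}[Entropy deficit]\label{prop:ent}
For every local $A$, there is a constant $C_A$ such that every homogeneous state $\omega$, with $T:=T_\omega$, satisfies
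\[
|\omega(A)-\omega_T(A)|^2\le C_A\,(s(\omega_T)-s(\omega)).
\]
Moreover, $s(\omega)\le s(\omega_T)$, with equality only if $\omega=\omega_T$.
\end{proposition}

\begin{proof}
Both states are even, so we may assume that $A$ is even. Let $\Lambda$ be a cube, and let $W$ be the sum of those translates of $A$ which lie in $\fA_\Lambda$. By \eqref{leib},
\[
[B(F),W]=\sum_{y,i}\sum_xF(x+y,i)\,\theta_x([B_{y,i},A]),
\]
where $y$ runs over the finite support of $A$, and $x$ over the translates occurring in $W$. The elements $[B_{y,i},A]$ are local and odd. Lemma \ref{lem:odd} gives
\begin{equation}\label{lip}
\|[B(F),W]\|\le C\|F\|\qquad(F\in\fH),
\end{equation}
where $C$ depends only on $A$.

The compression $T_\Lambda$ of $T$ to $\Lambda$ has the form $\frac12+\ii M$, with $M$ real and antisymmetric. So there is a real orthonormal basis $f_1,f_1',\dots,f_N,f_N'$, with $N=n|\Lambda|$, in which $T_\Lambda$ consists of $2\times2$ blocks. The elements $c_j:=\sqrt2B(f_j)$ and $c_j':=\sqrt2B(f_j')$ are anticommuting selfadjoint unitaries generating $\fA_\Lambda$.

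We take densities and trace norms with respect to the normalized trace $\tr$. Let $\rho_j$ be the density of $\omega$ on the algebra generated by the first $j$ pairs, with $\rho_0:=1$. Let $\sigma_j$ be the density of $\omega$ on the algebra of the $j$-th pair. All these densities are even, and $\sigma_1\cdots\sigma_N$ is the density of $\omega_T$ on $\fA_\Lambda$. We have
\[
\rho_N-\sigma_1\cdots\sigma_N=\sum_{j=1}^NR_j,\qquad
R_j:=(\rho_j-\rho_{j-1}\sigma_j)\,\sigma_{j+1}\cdots\sigma_N .
\]
Let $I_j\geq0$ be the relative entropy of $\rho_j$ with respect to $\rho_{j-1}\sigma_j$. In terms of the entropies of the corresponding restrictions, $I_j=S(\rho_{j-1})+S(\sigma_j)-S(\rho_j)$. Pinsker's inequality and a telescoping sum give
\[
\|R_j\|_1=\|\rho_j-\rho_{j-1}\sigma_j\|_1\le\sqrt{2I_j},\qquad
\sum_jI_j=S(\omega_T|_{\fA_\Lambda})-S(\omega|_{\fA_\Lambda}).
\]

Let $\mathcal E_j$ be the composition of the maps $X\mapsto\frac12(X+c_jXc_j)$ and $X\mapsto\frac12(X+c_j'Xc_j')$. It is symmetric with respect to the trace, and it annihilates every even monomial containing $c_j$ or $c_j'$. The element $\rho_j-\rho_{j-1}\sigma_j$ is orthogonal to the algebra of the first $j-1$ pairs. So all its monomials contain $c_j$ or $c_j'$, and $\mathcal E_j(R_j)=0$. By \eqref{lip},
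\[
|\tr(R_jW)|\le\|R_j\|_1\|W-\mathcal E_j(W)\|
\le\tfrac12\|R_j\|_1\big(\|[c_j,W]\|+\|[c_j',W]\|\big)\le2C\sqrt{I_j}.
\]
Summing over $j$ gives $|\omega(W)-\omega_T(W)|^2\le4C^2N\sum_jI_j$. The sum $W$ has $|\Lambda|(1+o(1))$ terms. Dividing by $|\Lambda|^2$ and letting $\Lambda$ grow proves the estimate. The last assertion follows from $I_j\ge0$ and the density of the local elements.
\end{proof}

\begin{thm}[Strict increase of the mean entropy]
Under the conditions of Theorem \ref{thm:conv} (a), the limit $\omega_\infty:=\omega_{T^\infty}$ satisfies $s(\omega_\infty)>s(\omega)$, unless $\omega=\omega_\infty$.
\end{thm}

\begin{proof}
Let $\varphi(x):=-x\log x$. The block form used above shows that $S(\omega_T|_{\fA_\Lambda})=\Tr\,\varphi(T_\Lambda)$. By Szeg\H o's theorem for bounded Hermitian matrix symbols \cite{Ti}, we get $s(\omega_T)=\int\Tr\,\varphi(\hat T(k))\,\rd k$, and likewise for $T^\infty$.

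By the definition of $T^\infty$, the difference $\Tr\,\varphi(\hat T^\infty(k))-\Tr\,\varphi(\hat T(k))$ is the relative entropy of $\hat T(k)$ with respect to $\hat T^\infty(k)$. These two matrices have equal traces. By Klein's inequality, the difference is nonnegative and vanishes only if they coincide. Together with Proposition \ref{prop:ent}, this gives
\[
s(\omega)\le s(\omega_T)\le s(\omega_{T^\infty}),
\]
with equality throughout only if $\omega=\omega_T$ and $T=T^\infty$.
\end{proof}

\appendix
\section{Sums of odd operators}\label{app:odd}

In this appendix, we record the estimate behind Remark \ref{rem:even}, Step 2 in the proof of Theorem \ref{thm:main}, and \eqref{lip}. It is a weighted form of the standard argument showing that homogeneous states are even.

\begin{lemma}[Square summation]\label{lem:odd}
Let $(Y_x)_{x\in\Z^d}$ be operators with $\|Y_x\|\le M$. Let $\Delta\subseteq\Z^d$ be a finite set such that $\{Y_y^\ast,Y_x\}=0$ whenever $x-y\notin\Delta$. Then, for all $c\in\ell^2(\Z^d)$, the series $\sum_xc_xY_x$ converges in norm, and
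\[
\Big\|\sum_xc_xY_x\Big\|\le M\sqrt{2|\Delta|}\;\|c\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
It suffices to treat finitely supported $c$. For $X:=\sum_xc_xY_x$, we have
\[
0\le X^\ast X\le\{X^\ast,X\}=\sum_{x-y\in\Delta}\bar c_yc_x\{Y_y^\ast,Y_x\}.
\]
By the Cauchy--Schwarz inequality, the right hand side has norm at most $2M^2|\Delta|\,\|c\|_{\ell^2}^2$.
\end{proof}

\section{Flat bands}\label{app:flat}

In this appendix, we complete the proof of Corollary \ref{cor:flat}.

\begin{lemma}[A stationary state which is not quasifree]\label{lem:flat}
Let $\hat H$ be real analytic on $\T^d$, and let $H$ have an eigenvalue $\lambda$. Then there is a stationary periodic factor state which is not quasifree.
\end{lemma}

\begin{proof}
By analyticity, $\lambda$ is an eigenvalue of every $\hat H(k)$. Choose a measurable unit eigenvector $\hat F(k)$. The translates of $F$ are then orthonormal eigenvectors of $H$. Let $\Theta$ be the unit translation in the first direction.

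If $\lambda\ne0$, the translates of $\Gamma F$ have eigenvalue $-\lambda$, and we let $\fK$ be the span of $F$, $\Theta F$, $\Gamma F$, and $\Gamma\Theta F$. If $\lambda=0$, the relation $\overline{\hat H(-k)}=-\hat H(k)$ allows us to choose $F$ real, and we let $\fK$ be the span of $F$, $\Theta F$, $\Theta^2F$, and $\Theta^3F$. In both cases, $\fK$ has dimension four and is invariant under $\Gamma$ and $H$. Its translates by the sublattice $L:=4\Z\times\Z^{d-1}$ are mutually orthogonal.

Let $c_1,\dots,c_4$ be the selfadjoint unitaries $\sqrt2B(f)$, where $f$ runs through a real orthonormal basis of $\fK$. Then $J:=c_1c_2c_3c_4$ is an even selfadjoint unitary. We have $\tau^t(J)=J$, because $\e^{\ii tH}$ acts on $\fK$ as a real rotation. With the tracial state $\tr$ of $\fA$, define
\[
\omega(A):=\lim_{\Lambda\uparrow L}\tr\Big(A\prod_{x\in\Lambda}(1+\theta_x(J))\Big).
\]
The orthogonal complement of the translates of $\fK$ is $L$-invariant, so it is trivial or infinite dimensional. We split it into $\Gamma$-invariant planes. The limit exists and is a product of even states over the translates of $\fK$ and these planes. After a Jordan--Wigner transformation, it is an ordinary product state on an infinite tensor product of matrix algebras, and hence a factor state.

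By construction, $\omega$ is stationary and $L$-invariant. Finally, $\omega(c_ic_j)=0$ for $i\ne j$, whereas $\omega(J)=1$. This violates \eqref{wick}.
\end{proof}

\end{document}
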